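\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.75,hscale=0.75]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{recollection}[subsection]{Recollection}
\newtheorem{construction}[subsection]{Construction}
\newtheorem{notation}[subsection]{Notation}
\numberwithin{equation}{subsection}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gal}{Gal}
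\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lc}{lc}

\title[Bounding the ramification of finite direct images]{Bounding the ramification of finite direct images with one polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, using only classical ramification theory, of Hu and Teyssier's theorem that finite direct images preserve coherent bounds on logarithmic conductors. The bound obtained is explicit and does not depend on a stratification.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note gives an elementary proof that bounded wild ramification is preserved by finite direct images.
\medskip

Let $X$ be a scheme of finite type over a perfect field $k$ of characteristic $p>0$. Deligne's way of measuring the ramification of a local system is to restrict it to curves and to compare the resulting conductors with a fixed Cartier divisor \cite{EK}. Hu and Teyssier \cite{HT} adapted this idea to constructible complexes, the divisor being traded for a rational combination $\cE$ of coherent sheaves. They define a category $D^b_{ctf}(X,\cE,\Lambda)$ by asking that, at each closed point of each smooth curve mapping to $X$, the ramification slopes do not exceed the length of the torsion of the pull-back of $\cE$ (see Definition \ref{def_bounded}).
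\medskip

We prove their main theorem in the following stronger form.

\begin{thm}[Theorem \ref{main}]\label{thm_intro}
For every finite morphism $f:Y\to X$ of schemes of finite type over $k$ and every $\cE\in\bQ[\Coh(Y)]$, there is a coherent sheaf $\cE'$ on $X$, independent of $\Lambda$, such that $f_*$ sends $D^b_{ctf}(Y,\cE,\Lambda)$ into $D^b_{ctf}(X,\cE',\Lambda)$.
\end{thm}

In \cite[Theorem 1.1]{HT}, the complexes are required to be constructible with respect to a given stratification $\Sigma$ of $Y$, and $\cE'$ is allowed to depend on $\Sigma$. That statement is thus a special case of Theorem \ref{thm_intro}.
\medskip

The proof in \cite{HT} is an induction on the dimension, whose key step is an inequality between conductor divisors on normal schemes \cite[Theorem 1.2]{HT}. It involves Abbes and Saito's filtrations for imperfect residue fields \cite{AS}, their behaviour under purely inseparable extensions, and Hu's semi-continuity theorems \cite{Hu}, which serve to pass from curves to divisors and back. The proof below uses none of these results, and the inequality between conductor divisors is not reproved here.

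Instead, we stay on the test curve. When $X$ is affine, we choose a single monic polynomial $P$ on $X$ vanishing at $0$, at a set of algebra generators of $\cO_Y$, and at the minors of a presentation matrix of $\cE$. Given a curve $C\to X$, we pass to the cover $C'\to C$ which splits $P$. On $C'$, the direct image of a sheaf $\cF$ is generically a sum of pull-backs of $\cF$. The conductors of these pull-backs and the ramification of $C'\to C$ are then both bounded by valuations of nonzero differences of roots of $P$. These valuations are in turn controlled by finitely many functions on $X$, namely the coefficients of the polynomial whose roots are these differences.
\medskip

Several ingredients have precedents. A discriminant is used to bound conductors on all curves at once in \cite[Proposition 3.9]{EK}. Esnault and Srinivas \cite[\S 2.3]{ES} combine this with a decomposition of the direct image over each curve, in order to bound the Swan conductors of direct images of local systems under finite \'etale maps. A discriminant says nothing about the curves on which it vanishes identically. This is why we use all the coefficients of the equation of differences, which is Lagrange's classical device for separating roots. Finally, the computation with Herbrand's function and the invariance under inseparable extensions in the proof of Lemma \ref{descent} are standard. Versions of them appear in \cite[\S 2]{HT}, where they are credited to an unpublished note of Teyssier and, for the second one, also to H.~Kato.

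\begin{notation}
The following conventions are in force throughout.
\begin{itemize}\itemsep=0.2cm
\item The field $k$ is perfect of characteristic $p>0$, and $\Lambda$ is any finite local ring whose residue characteristic is not $p$. Morphisms of $k$-schemes are over $k$. Curves need not be proper or geometrically connected.
\item $D^b_{ctf}(X,\Lambda)$ is the category of bounded constructible complexes of \'etale sheaves of $\Lambda$-modules on $X$ having finite tor-dimension.
\item $\bQ[\Coh(X)]$ is the space of formal rational combinations of isomorphism classes of coherent sheaves on $X$. Pull-backs of coherent sheaves are not derived, and are extended to $\bQ[\Coh(X)]$ by linearity.
\item A \emph{local field} is a complete discrete valuation field $K$ of characteristic $p$ with perfect residue field. We write $\cO_K$ for its valuation ring, $v_K$ for its normalized valuation and $G_K$ for its absolute Galois group.
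\end{itemize}
\end{notation}

\section{Conductor and splitting field: local case}

\begin{recollection}
Let $N/K$ be a finite Galois extension of local fields with group $G$. For real numbers $u,r\geq 0$, the ramification groups are
\[
G_u=\{\sigma\in G : v_N(\sigma a-a)\geq u+1\text{ for all }a\in\cO_N\}
\quad\text{and}\quad G^r=G_{\psi_{N/K}(r)},
\]
where $\psi_{N/K}$ is the inverse of the function $u\mapsto\int_0^u[G_0:G_w]^{-1}dw$. In particular $\psi_{N/K}(r)\geq r$. If $L/K$ is a Galois subextension and $H=\Gal(N/L)$, then \cite[IV, Propositions 2, 14 and 15]{Serre} give
\begin{equation}\label{herbrand}
H_u=H\cap G_u,\qquad (G/H)^r=G^rH/H,\qquad \psi_{N/K}=\psi_{N/L}\circ\psi_{L/K}.
\end{equation}
Let $M$ be a finite $\Lambda$-module with a continuous action of $G_K$. Choose $N$ so that the action factors through $G$. The \emph{logarithmic conductor} of $M$ is its largest slope
\[
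\lc_K(M)=\inf\{r>0 : G^r\text{ acts trivially on }M\}.
\]
It does not depend on $N$, and the conductor of a finite direct sum is the maximum of the conductors of the summands. As the residue field is perfect, this classical invariant is the one used in \cite{HT}.
\end{recollection}

\begin{lem}\label{descent}
Let $K$ be a local field and let $L$ be the splitting field over $K$ of a monic polynomial $P\in\cO_K[T]$, not necessarily separable. Let $m\geq 0$ be such that $v_L(\alpha-\beta)\leq m$ for all roots $\alpha\neq\beta$ of $P$. Then every finite $\Lambda$-module $M$ with a continuous action of $G_K$ satisfies
\[
\lc_K(M)\leq\max(m,\lc_L(M)).
\]
\end{lem}

\begin{proof}
Let $K'$ be the fixed field of $\Aut(L/K)$. Since $L/K$ is normal, $L/K'$ is Galois and $K'/K$ is purely inseparable, say of degree $q$. Thus $K'\subset K^{1/q}$. As $K$ is a field of Laurent series over a perfect field, we have $[K^{1/q}:K]=q$, whence $K'=K^{1/q}$. For every finite Galois extension $N/K$, the map $a\mapsto a^q$ is an isomorphism of discrete valuation fields $N^{1/q}\to N$ which sends $K'$ onto $K$ and commutes with the Galois actions. Therefore $\lc_{K'}(M)=\lc_K(M)$. Replacing $K$ by $K'$, we may assume that $L/K$ is Galois.

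Choose a finite Galois extension $N/K$ containing $L$ such that the action on $M$ factors through $G=\Gal(N/K)$, and put $H=\Gal(N/L)$. Let $r>\max(m,\lc_L(M))$ and put $s=\psi_{L/K}(r)\geq r$. Every $\sigma\neq 1$ in $G/H=\Gal(L/K)$ moves some root $\alpha\in\cO_L$ of $P$, and then $v_L(\sigma\alpha-\alpha)\leq m<s+1$. Hence $(G/H)^r=(G/H)_s$ is trivial. By \eqref{herbrand}, we get $G^r\subset H$ and then
\[
G^r=H\cap G_{\psi_{N/K}(r)}=H_{\psi_{N/L}(s)}=H^s.
\]
This group acts trivially on $M$ because $s>\lc_L(M)$. Thus $\lc_K(M)\leq r$, and the lemma follows.
\end{proof}

\section{Torsion lengths, minors and roots}

\begin{notation}
For a finitely generated module $E$ over a discrete valuation ring, we write $t(E)$ for the length of its torsion submodule. This number is additive in direct sums and unchanged by completion. The \emph{minors} of a matrix are its minors of all sizes, including the empty minor $1$.
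\end{notation}

\begin{lem}\label{minor}
Let $\Phi$ be a matrix over a discrete valuation ring with normalized valuation $v$. Then $t(\Coker\Phi)=v(\delta)$ for some nonzero minor $\delta$ of $\Phi$.
\end{lem}

\begin{proof}
Let $d_1,\dots,d_\rho$ be the nonzero entries of the Smith normal form of $\Phi$, so that $t(\Coker\Phi)=v(d_1\cdots d_\rho)$. The ideal generated by the minors of size $\rho$ is invariant under row and column operations, so it equals $(d_1\cdots d_\rho)$. Take for $\delta$ a minor of size $\rho$ with least valuation.
\end{proof}

\begin{construction}\label{differences}
Let $A$ be a ring and let $P\in A[T]$ be monic of degree $n$. For indeterminates $\alpha_1,\dots,\alpha_n$, the coefficients of
\[
\prod_{1\leq i,j\leq n}\bigl(T-(\alpha_i-\alpha_j)\bigr)
\]
are symmetric in the $\alpha_i$. They are therefore polynomials over $\bZ$ in the coefficients of $\prod_i(T-\alpha_i)$. Evaluating these polynomials at the coefficients of $P$ gives elements $a_0,\dots,a_{n^2}$ of $A$. We put
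\[
\Delta(P)=\bigoplus_{\nu=0}^{n^2}A/(a_\nu).
\]
The formation of $\Delta(P)$ commutes with every base change $A\to A'$.
\end{construction}

\begin{lem}\label{separation}
Let $K$ be a local field and let $L$ be the splitting field over $K$ of a monic polynomial $P\in\cO_K[T]$ of degree $n$. For all roots $\alpha\neq\beta$ of $P$, we have
\[
v_L(\alpha-\beta)\leq n!\cdot t(\Delta(P)).
\]
\end{lem}

\begin{proof}
Write $P=\prod_i(T-\alpha_i)$ with $\alpha_i\in\cO_L$. Let $a\in\cO_K$ be the nonzero coefficient of lowest degree of $\prod_{i,j}(T-(\alpha_i-\alpha_j))$. Up to sign, $a$ is the product of those $\alpha_i-\alpha_j$ which are nonzero, so $\alpha-\beta$ divides $a$ in $\cO_L$. Since $[L:K]\leq n!$ and since $\cO_K/(a)$ is a torsion direct summand of $\Delta(P)$, we obtain
\[
v_L(\alpha-\beta)\leq v_L(a)\leq n!\cdot v_K(a)\leq n!\cdot t(\Delta(P)).\qedhere
\]
\end{proof}

\section{Bounded conductors and finite direct image: global case}

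Let $x$ be a closed point of a smooth curve $C$ over $k$. The fraction field $K$ of $\widehat{\cO}_{C,x}$ is a local field. For a constructible sheaf of $\Lambda$-modules $\cF$ on $C$, we put $\lc_x(\cF)=\lc_K(\cF|_{\Spec K})$. For a coherent sheaf $\cE$ on $C$ we put $t_x(\cE)=t(\cE_x)$, and we extend $t_x$ linearly to $\bQ[\Coh(C)]$.

\begin{definition}[{\cite[Definition 5.1]{HT}}]\label{def_bounded}
Let $X$ be of finite type over $k$ and let $\cE\in\bQ[\Coh(X)]$. A constructible sheaf of $\Lambda$-modules $\cF$ on $X$ has \emph{log conductors bounded by $\cE$} if
\[
\lc_x(g^*\cF)\leq t_x(g^*\cE)
\]
for all smooth curves $C$ over $k$, all morphisms $g:C\to X$ and all closed points $x\in C$. The objects of $D^b_{ctf}(X,\Lambda)$ all of whose cohomology sheaves have this property form the full subcategory $D^b_{ctf}(X,\cE,\Lambda)$.
\end{definition}

\begin{recollection}\label{finite}
Let $f:Y\to X$ be a finite morphism of schemes of finite type over $k$. For a sheaf $\cF$ on $Y$ and a point $\overline\eta:\Spec\Omega\to X$ with $\Omega$ algebraically closed, the canonical map
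\begin{equation}\label{stalk}
(f_*\cF)_{\overline\eta}\longrightarrow\bigoplus_{\overline\xi}\cF_{\overline\xi}
\end{equation}
is bijective, where $\overline\xi:\Spec\Omega\to Y$ runs over the finitely many lifts of $\overline\eta$ \cite[VIII, 5.5]{SGA4}. Hence $f_*$ is exact and preserves finite tor-dimension. It also preserves constructibility \cite[IX, 2.14]{SGA4}.
\end{recollection}

\begin{construction}\label{polynomial}
Let $f:Y=\Spec B\to X=\Spec A$ be a finite morphism of affine schemes of finite type over $k$, and let $\cE$ be a coherent sheaf on $Y$. Write $\cE$ as the cokernel of a matrix $\Phi$ over $B$. Choose a finite set $S\subset B$ which generates the $A$-algebra $B$ and contains the minors of $\Phi$. Multiplying together $T$ and an equation of integral dependence for each element of $S$, we get a monic polynomial $P\in A[T]$ such that
\[
P(0)=0\quad\text{and}\quad P(b)=0\ \text{ for every }b\in S.
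\]
Let $n$ be its degree, and let $\cE'$ be the coherent sheaf on $X$ attached to the $A$-module $\Delta(P)^{\oplus n!}$.
\end{construction}

\begin{prop}\label{affine}
In the situation of Construction \ref{polynomial}, let $\cF$ be a constructible sheaf of $\Lambda$-modules on $Y$ with log conductors bounded by $\cE$. Then $f_*\cF$ has log conductors bounded by $\cE'$.
\end{prop}

\begin{proof}
Let $g:C\to X$ be a morphism from a smooth curve, let $x\in C$ be a closed point and put $m=t_x(g^*\cE')$. We must show that $\lc_x(g^*f_*\cF)\leq m$. We may assume that $C$ is affine and connected.

Let $C'=\Spec R'$ be the normalization of $C$ in a splitting field of $g^*P$ over $k(C)$. It is finite over $C$, and it is a smooth curve because $k$ is perfect. The roots of $g^*P$ lie in $R'$ because $P$ is monic. Choose $y\in C'$ above $x$, and let $K\subset L$ be the local fields at $x$ and $y$. Then $L=K\cdot k(C')$ is a splitting field of $g^*P$ over $K$. Since $\Delta(P)$ commutes with the base change $A\to\cO_K$, Lemma \ref{separation} reads
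\begin{equation}\label{key}
v_L(\alpha-\beta)\leq m\quad\text{for all roots }\alpha\neq\beta\text{ of }g^*P.
\end{equation}
By Lemma \ref{descent}, it now suffices to show that $\lc_y((f_*\cF)|_{C'})\leq m$.

Let $\Omega$ be an algebraic closure of $L$. A morphism of $A$-algebras $B\to\Omega$ sends the generating set $S$ to roots of $g^*P$, so it takes values in $R'$. In other words, the lifts of $\Spec\Omega\to X$ to $Y$ correspond bijectively to the $X$-morphisms $h:C'\to Y$. Pulling back the counit $f^*f_*\cF\to\cF$ along each $h$ gives a morphism of sheaves
\[
(f_*\cF)|_{C'}\longrightarrow\bigoplus_h h^*\cF .
\]
By \eqref{stalk}, its stalk at $\Spec\Omega$ is an isomorphism of $G_L$-modules. It is therefore enough to show that $\lc_y(h^*\cF)\leq m$ for each $h$.

The sheaf $h^*\cE$ is the cokernel of $h^*\Phi$. By Lemma \ref{minor}, we have $t_y(h^*\cE)=v_L(\delta)$ for some nonzero minor $\delta$ of $h^*\Phi$. Being the image of an element of $S$, this minor is a root of $g^*P$. As $0$ is another root, the hypothesis on $\cF$ and \eqref{key} give
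\[
\lc_y(h^*\cF)\leq t_y(h^*\cE)=v_L(\delta-0)\leq m.\qedhere
\]
\end{proof}

\begin{thm}\label{main}
For every finite morphism $f:Y\to X$ of schemes of finite type over $k$ and every $\cE\in\bQ[\Coh(Y)]$, there is a coherent sheaf $\cE'$ on $X$, independent of $\Lambda$, such that $f_*$ sends $D^b_{ctf}(Y,\cE,\Lambda)$ into $D^b_{ctf}(X,\cE',\Lambda)$.
\end{thm}

\begin{proof}
Write $\cE=\sum_j c_j\cE_j$ with $c_j\in\bQ$ and $\cE_j$ coherent, and choose a positive integer $c$ larger than all the $c_j$. Torsion lengths are nonnegative, so replacing $\cE$ by $\bigoplus_j\cE_j^{\oplus c}$ can only enlarge $D^b_{ctf}(Y,\cE,\Lambda)$. We may thus assume that $\cE$ is a coherent sheaf.

Cover $X$ by finitely many affine open subsets $U_i$. Construction \ref{polynomial}, applied to $f^{-1}(U_i)\to U_i$ and to the restriction of $\cE$, yields a coherent sheaf on $U_i$ which is a finite direct sum of structure sheaves of closed subschemes. Taking the schematic closures of these subschemes extends it to a coherent sheaf $\cE'_i$ on $X$. Put $\cE'=\bigoplus_i\cE'_i$. The ring $\Lambda$ plays no role in this construction.

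Let $\cK\in D^b_{ctf}(Y,\cE,\Lambda)$. By Recollection \ref{finite}, we have $f_*\cK\in D^b_{ctf}(X,\Lambda)$ and $\cH^d(f_*\cK)=f_*\cH^d\cK$ for all $d\in\bZ$. Let $g:C\to X$ be a morphism from a smooth curve and let $x\in C$ be a closed point. After shrinking $C$ around $x$, the morphism $g$ factors through some $U_i$. Proposition \ref{affine} then gives
\[
\lc_x(g^*f_*\cH^d\cK)\leq t_x(g^*\cE'_i)\leq t_x(g^*\cE').
\]
Hence $f_*\cK\in D^b_{ctf}(X,\cE',\Lambda)$.
\end{proof}

\end{document}
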